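# Counting the jumps of optimal protocols for a Brownian rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protocols that minimize the mean work on an overdamped system usually jump at their two ends. For a dipole in a rotating field, Then and Engel (*Phys. Rev. E* **77**, 041105 (2008)) reported numerically a low-temperature family of optimal protocols with a third jump. We determine the global optimum of this model rigorously at low temperature and in a high-temperature scaling regime. Weak noise destroys the reported family, except for an exact reversal of the field. Optimal protocols with three jumps do exist, but at high temperature, in a region whose boundary we give in closed form. We also show that a sudden reversal is optimal up to a critical duration that depends non-monotonically on temperature. Finally, adding one harmonic to the potential, we prove that for every $N\ge3$ there is an open set of parameters on which the optimal protocol is unique and has exactly $N$ jumps.

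## I. Introduction

Switching a small system in finite time costs more work than the free energy difference between its end states. The excess limits the efficiency of molecular machines and the accuracy of free energy estimates. One therefore asks which protocol $\lambda(t)$ of a control parameter makes the mean work smallest.

In the exactly solved overdamped examples, the best protocol jumps at the start and at the end and is smooth in between. Numerical schemes often presuppose this shape. It is thus important to know whether further jumps can be forced, and how many. Numerics alone can hardly decide this, because protocols of very different shape may cost almost the same work.

In this paper we settle the question for a Brownian rotor, a non-linear system whose moment equations do not close. We first study the dipole under field reversal and at low temperature. We then derive a solvable high-temperature limit, which yields unique optimal protocols with three jumps and, for a slightly deformed potential, with any number of jumps. Each case study ends with a precise statement of what has been proven.

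### A. Model specifics

The angle $x$ of the rotor obeys

$$\dot x=-V_{\lambda(t)}'(x)+\sqrt{2D}\,\zeta(t),\qquad V_\lambda(x)=-\cos(x-\lambda)-\varepsilon\cos n(x-\lambda).\tag{1}$$

Here $\zeta$ is unit white noise, $D=1/\beta>0$ is the temperature, and $n\ge4$ is even. The dipole is the case $\varepsilon=0$. Angles are taken modulo $2\pi$.

The system starts in the equilibrium density $p_0\propto \mathrm e^{-\beta V_0}$. The control goes from $0$ to $\Delta\lambda=\pi-\eta\in(0,\pi]$ in the time $t_f$. We write $V_f=V_{\Delta\lambda}$ and $L_\lambda=-V_\lambda'\partial_x+D\partial_x^2$, and $\langle\cdot\rangle_t$ is the average with the density $p(x,t)$. By the first law, the mean work is

$$W=\langle V_f\rangle_{t_f}-\langle V_0\rangle_0-\int_0^{t_f}\langle L_\lambda V_\lambda\rangle_t\,dt
=W_{\rm jump}+\int_0^{t_f}\langle f_{\lambda}\rangle_t\,dt,\tag{2}$$

where $W_{\rm jump}=\langle V_f-V_0\rangle_0$ and $f_\lambda=L_\lambda(V_f-V_\lambda)$.

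We minimize (2) over all measurable protocols, identifying those that agree almost everywhere. "Optimal" always means globally optimal. Jumps at $t=0$ and $t=t_f$ are included in every count.

### B. Known results

Schmiedl and Seifert [1] discovered the two end jumps in harmonic traps. With unrestricted potentials the problem becomes optimal transport [2]. For a restricted family of potentials, the slow approximation gives continuous geodesics [3], and the fast approximation gives a constant protocol with two end jumps [4]. Zhong and DeWeese [5] applied Pontryagin's principle to the Fokker–Planck equation and computed protocols for potentials that are affine in $\lambda$. We use their Hamiltonian formulation. Staircase protocols have been optimized when the steps are imposed [6], and rotors have recently been treated numerically with spline protocols [7].

Then and Engel [8] simulated the dipole at $t_f=1$. They noticed that the rotor can be either pulled by the potential minimum or pushed by the maximum. For small $D$ and $\Delta\lambda$ near $\pi$, they concluded that protocols switching between these two modes form a family of optima. They cautioned that simulations cannot separate equal work values from very close ones.

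Transitions between optimal protocols are known for costs that include work fluctuations [9], and for a harmonic trap with a non-convex terminal penalty [10]. At $D=0$ the dipole reduces to the scalar problem of Ref. [10], so the zero-temperature value $t_c=2$ below is an instance of that work. We know of no earlier proof that a smooth one-parameter potential can force arbitrarily many jumps on a minimum-work protocol.

## II. The minimum principle

To be sure that an optimum exists, we admit relaxed protocols [11]. These assign to each time a probability measure $\nu_t$ for $\lambda$. An overbar denotes the $\nu_t$-average, and both the drift in (1) and the integrands in (2) are averaged in this way.

Relaxed protocols form a weakly compact set in which ordinary protocols are dense. Weak convergence implies uniform convergence of the paths of (1) for each noise realization, by Gronwall's inequality. Hence $W$ is continuous and a relaxed optimum exists. Wherever we classify the optima, they will turn out to be ordinary protocols.

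We measure the distance $d$ between two relaxed protocols by the time average of the Wasserstein-1 distance of their measures. For ordinary protocols this is the time average of $|\lambda-\tilde\lambda|$.

Let $\psi=-D\ln p$, and define $\phi(x,t)$ and the Hamiltonian by

$$-\partial_t\phi=\overline{L_\lambda(\phi-V_\lambda)},\qquad \phi(\cdot,t_f)=V_f,\tag{3}$$

$$H(t,\lambda)=\langle L_\lambda(\phi-V_\lambda)\rangle_t=\langle(V_\lambda'-\phi')(V_\lambda'-\psi')\rangle_t .\tag{4}$$

Differentiating the average of $\phi$ along a second protocol $\tilde\nu$, with density $\tilde p$, gives

$$W[\tilde\nu]-W[\nu]=\int dt\int(\tilde\nu_t-\nu_t)(d\lambda)\int dx\,\tilde p\,L_\lambda(\phi-V_\lambda).$$

Let $\tilde\nu$ approach an optimal $\nu$ along convex combinations. It follows that, for almost every $t$, the measure $\nu_t$ is carried by the *global* minimizers of $H(t,\cdot)$. We call any protocol with this property an extremal. Since $H$ is continuous in $t$, an interior jump requires two global minimizers at the same time.

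Extremals have two constants of motion. Because $V_\lambda$ depends only on $x-\lambda$, we have $\frac{d}{dt}\langle\phi'\rangle_t=\overline{\partial_\lambda H}=0$. Thus

$$P=-\langle\phi'\rangle_t=-\langle V_f'\rangle_{t_f}\tag{5}$$

is constant. Moreover, almost everywhere $\frac{d}{dt}\min_\lambda H=\overline{\partial_tH}$, which vanishes by (3). Since $H(0,0)=0$,

$$\min_\lambda H(t,\lambda)\le0\quad\text{for all }t.\tag{6}$$

### A. Case study I: reversing the field

Let $\varepsilon=0$ and $\Delta\lambda=\pi$, and let $D$ be arbitrary. A *single jump* from $0$ to $\pi$ costs $W_{\rm jump}=2\langle\cos x\rangle_0$, whenever it occurs.

We first compare it with other *axial* protocols, meaning those for which $\nu_t$ is carried by $\{0,\pi\}$. Let $U(t,t')g(x)$ be the expectation of $g(x(t'))$ given $x(t)=x$. Then

$$\langle g\rangle_{t'}=\langle g\rangle_0+\int_0^{t'}\langle\overline{L_\lambda}\,U(t,t')g\rangle_0\,dt .$$

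We have $f_\pi=0$, $f_0=2(\sin^2x-D\cos x)$, $L_\pi-L_0=2\sin x\,\partial_x$, and $\langle L_0g\rangle_0=0$ for every $g$. Therefore

$$W-W_{\rm jump}=\iint_{t<t'}\nu_t(\pi)\,\nu_{t'}(0)\,k(t,t')\,dt\,dt',\qquad k=2\langle\sin x\,\partial_xU(t,t')f_0\rangle_0 .\tag{7}$$

On the diagonal, $k=4\langle\sin^2x\,(2\cos x+D)\rangle_0>0$. For small $t_f$ the kernel is thus positive. Then (7) is non-negative, and it vanishes only if the value $0$ never follows $\pi$, that is, for a single jump.

Next we show that every extremal is axial when $t_f$ is small. With two derivatives in $\lambda$,

$$H=\langle\cos2x\rangle_0\,\sin^2\lambda+O(t_f),\qquad \langle\cos 2x\rangle_0>0 .$$

The minimizers therefore lie in neighborhoods of $0$ and $\pi$ on which $H$ is uniformly convex.

Move the mass of $\nu_t$ to the nearer of these two points, and let $d$ be the distance between $\nu$ and the resulting axial protocol. The Hamiltonian of the latter is even in $\lambda$, so its slope vanishes at $0$ and $\pi$. By Duhamel's formula for $p$ and $\phi$, the two Hamiltonians differ by $O(t_fd)$ in $C^1$. Hence the minimizers of $H$ lie within $O(t_fd)$ of $\{0,\pi\}$. Averaging over time gives $d\le Ct_fd$, so $d=0$.

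The minimal work cannot increase with $t_f$, since waiting at the start is free. For long durations, three well separated steps of $\pi/3$ cost nearly $\frac32\langle\cos x\rangle_0$, which is less than $W_{\rm jump}$. This proves:

**Result 1.** *For every $D>0$ there is a critical duration $0<t_c(D)<\infty$ for reversing the field on the dipole. For $t_f<t_c$, a single jump at an arbitrary time is exactly optimal. For $t_f>t_c$ it is not optimal.*

### B. Case study II: the cold dipole

Let $\varepsilon=0$ and $t_f\le T$, with $T>2$ fixed. All error terms in this subsection are uniform in $\Delta\lambda$, $t_f$ and the protocol.

For a fixed noise realization, the solution of (1) depends smoothly on its starting point, on $\sqrt D$, and on the drift coefficients in the supremum norm. Its derivatives are bounded by polynomials in the maximum modulus of the Wiener path. Noise averages are even in $\sqrt D$, hence smooth in $D\ge0$. So are averages over $p_0$, by Laplace's method. Thus $\phi$, $H$, $\partial_tH$ and $W$ are smooth up to $D=0$, with uniform bounds.

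*At most one switch.* Let $X(t)$ be the noiseless path with $X(0)=0$, and let $\alpha=\lambda-X$ be the lead angle, so that $\dot X=\overline{\sin\alpha}$. To first order, the noise shifts the mean by $Dm(t)$ and produces a variance $Ds(t)$:

$$\langle g\rangle_t=g(X)+D\left[mg'(X)+\tfrac12sg''(X)\right]+O(D^2),\qquad \dot s=2-2\,\overline{\cos\alpha}\,s,\quad s(0)=1 .$$

Consider an extremal and put $q=\phi''(X(t),t)$. Using (5), and dropping terms independent of $\lambda$, we find

$$H=\sin^2\alpha-P\sin\alpha+D\,R(t,\sin\alpha)-D\cos\alpha\,[1+sq+m(2\sin\alpha-P)]+O(D^2).\tag{8}$$

Here $R$ is a polynomial in $\sin\alpha$. The expansion also holds after differentiating in $\alpha$ and once in $t$.

Define

$$\chi=\Delta\lambda-X(t_f),\qquad v=\tfrac12\sin\chi,\qquad\kappa=\sqrt{1-v^2}.$$

By (5), $P=2v+O(D)$. So only two local minima of (8) can be global, and both are non-degenerate. They lie within $O(D)$ of the pulling angle $\alpha_+=\arcsin v$ and the pushing angle $\alpha_-=\pi-\arcsin v$. Their values differ by

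$$H_{\rm push}-H_{\rm pull}=2D\kappa S(t),\qquad S=1+sq+O(D).\tag{9}$$

Differentiate (3) twice in $x$ and use $\phi'(X)=-2v+O(D)$. This gives

$$\dot q=2\,\overline{\cos\alpha}\,q-2\kappa^2+O(D),\qquad q(t_f)=\cos\chi .$$

The choice between pulling and pushing then drops out of

$$\dot S=2q-2\kappa^2s+O(D).$$

Where $S$ is small, $q$ is close to $-1/s$, and $\dot S$ is strictly negative. Hence $S$ has at most one zero and crosses it downward. Every extremal is therefore an ordinary protocol that pulls up to some time $\tau\in[0,t_f]$ and pushes afterwards. If $\tau<t_f$, then $S(\tau)\le0$.

*No switch unless the field is reversed.* Prescribe $\chi$ and $\tau/t_f$, and set $\Delta\lambda=X(t_f)+\chi$. We solve only the stationarity condition $\partial_\lambda H=0$, with $\alpha$ near $\alpha_+$ before $\tau$ and near $\alpha_-$ after $\tau$.

At $D=0$, the function $g(t)=\phi'(X(t),t)$ satisfies

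$$\dot g=\partial_\lambda H=\cos\alpha\,(2\sin\alpha+g),\qquad g(t_f)=-\sin\chi .$$

A given small function $\partial_\lambda H$ determines $g$ by integration. It then determines $\alpha$ pointwise, because the $\alpha$-derivative of the right-hand side is $2\kappa^2\ge\frac32$ at the unperturbed solution. The implicit function theorem in $L^\infty$ thus gives a locally unique solution. It is smooth in $(\chi,t_f,D)$, with bounds independent of $\tau/t_f$. Every extremal is one of these solutions, and (5), (8) and (9) hold for all of them.

At $D=0$ the equations for $s$ and $q$ integrate to $s(\tau)=[1-(1-\kappa)\mathrm e^{-2\kappa\tau}]/\kappa\ge1$ and

$$S(\tau)=S_0(\tau):=(1-\kappa)\mathrm e^{-2\kappa\tau}+s(\tau)(\kappa+\cos\chi)\,\mathrm e^{2\kappa(t_f-\tau)}.\tag{10}$$

Since $\kappa^2-\cos^2\chi=3v^2$, we have $S_0\ge(\pi-\chi)^2/C$ for $0\le\chi\le2\pi$.

Near $\chi=\pi$ we need a matching error bound. The reflection $x\to-x$ shows that $S(\tau)$ is even in $\pi-\chi$ for every $D$. At $\chi=\pi$ the solution is the single jump at time $\tau$. At that time $p=p_0$ and $\phi=V_f$, so $H(\tau,0)=H(\tau,\pi)=0$ and $S(\tau)=0$ exactly. Consequently

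$$S(\tau)=S_0(\tau)+O\big(D(\pi-\chi)^2\big),$$

which is positive for $\chi\ne\pi$ and small $D$. Every extremal therefore either pulls throughout or is a single jump with $\Delta\lambda=\pi$.

*Selecting the optimum.* The pulling solutions are labeled by the roots of a perturbed Kepler equation,

$$\Delta\lambda=K(\chi)=\chi+\tfrac12t_f\sin\chi+O(D).\tag{11}$$

By symmetry, $K(\chi)-\chi$ is odd and periodic. For $t_f\le1$ the function $K$ is increasing and the root is unique. For $t_f\ge1$, compactness allows us to argue near each fixed $(\Delta\lambda,t_f)\in[0,\pi]\times[1,T]$.

As $D\to0$, the optimal values of $X(t_f)$ approach the minimizers of the noiseless cost

$$X^2/t_f+1-\cos(\Delta\lambda-X).$$

Up to the mirror symmetry present at $\Delta\lambda=\pi$, these lie in $[0,\Delta\lambda]$. At $D=0$ the function $K$ is strictly concave on $[0,\pi]$, with $K(0)=0$ and $K(\pi)=\pi$. We shall also use that reflecting a protocol changes its work by $2\sin\Delta\lambda\,\langle\sin x\rangle_{t_f}$. Hence an optimum with $\Delta\lambda<\pi$ has $\langle\sin x\rangle_{t_f}\ge0$. There are three cases.

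1. If $\Delta\lambda<\pi$ or $t_f<2$, the noiseless minimizer is unique and gives a simple root of (11). The nearby optimal root is therefore unique.
2. If $\Delta\lambda=\pi$ and $t_f>2$, the minimizers give two simple roots that are mirror images. Both remain optimal at $\Delta\lambda=\pi$. For slightly smaller $\Delta\lambda$, the sign of $\langle\sin x\rangle_{t_f}$ leaves only the root in $(0,\pi)$.
3. Near $(\Delta\lambda,t_f)=(\pi,2)$, the variable $\xi=\pi-\chi$ is small. The function $\eta(\xi)=\pi-K(\pi-\xi)$ is odd with positive third derivative, hence strictly convex for $\xi>0$. Both $P$ and $\langle\sin x\rangle_{t_f}$ are odd and increasing in $\xi$. For $\Delta\lambda<\pi$ the optimum is thus the only positive root. For $\Delta\lambda=\pi$ and $\eta'(0)\ge0$, the only root is $\xi=0$. If $\eta'(0)<0$, there are two more roots $\pm\xi_1$. These are the optima, because stationarity gives $dW=P\,dK$ along the family, so that $W(\xi_1)-W(0)=\int_0^{\xi_1}\eta\,dP<0$.

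The initial jump is $\arcsin v+O(D)$, and it vanishes exactly at $\chi=0$ and $\chi=\pi$. The final jump is $\chi-\arcsin v+O(D)$, and it vanishes exactly at $\chi=0$. The errors are $O(D)$ in $C^1$, so both jumps are non-zero for $0<\chi<\pi$.

*The critical duration.* By the third case, $t_c$ solves $\partial_\chi K(\pi)=0$. At $D=0$ and for a fixed protocol,

$$W_1:=\partial_DW=\tfrac12[q(0)-1]+\int_0^{t_f}(q-\cos\alpha)\,dt .\tag{12}$$

The first term comes from the width of $p_0$ and the second from the diffusion term in (3). For pulling solutions this gives

$$W_1=\tfrac12(\kappa-1)+\tfrac12(\cos\chi-\kappa)s(t_f)=-1+\tfrac18(1+\mathrm e^{-2t_f})\xi^2+O(\xi^4).$$

Along the family, $dW=P\,dK+W_1\,dD$. Equality of mixed derivatives yields $\partial_\chi W_1+\partial_\chi P\,\partial_DK=\partial_DP\,\partial_\chi K$. Differentiate this in $\chi$ at $\chi=\pi$, $t_f=2$, $D=0$. There $\partial_\chi P=-1$, while $\partial_DK$, $\partial_\chi K$ and $\partial_\chi^2K$ vanish. We obtain $\partial_D\partial_\chi K=\frac14(1+\mathrm e^{-4})$, which fixes the shift of $t_c$.

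**Result 2.** *For every $T>2$ there is $D_0>0$ such that the following holds for the dipole when $0<D<D_0$ and $t_f\le T$.*

* *For $0<\Delta\lambda<\pi$ the optimal protocol is unique and has exactly two jumps, at its ends. In between, $\lambda(t)=vt+\arcsin v+O(D)$, with $v=\frac12\sin\chi$ and $\chi\in(0,\pi)$ solving (11).*
* *For $\Delta\lambda=\pi$ and $t_f\le t_c$, the optimal protocols are exactly the single jumps. For $t_f>t_c$ there are exactly two optimal protocols, which are mirror images and have two jumps each. Here*

$$t_c(D)=2+\tfrac12(1+\mathrm e^{-4})D+O(D^2).\tag{13}$$

The family of Ref. [8] is thus degenerate only at $D=0$. By (12), the member that starts pushing at time $\tau$ costs an extra $2D\kappa\int_\tau^{t_f}S_0(\tau')\,d\tau'+O(D^2)$. For pure pushing and $t_f=1$, this formula gives about $9D$ at $\Delta\lambda=1.2$ and about $0.2D$ at $\Delta\lambda=3$. With $D=10^{-5}$, the first value agrees with the gap of $10^{-4}$ seen in Ref. [8]. The second lies below the digits quoted there.

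## III. The high-temperature reduction

We now allow $\varepsilon\ge0$. Put $\theta=t/t_f$, and let $\delta=Dt_f$ tend to zero while

$$a=\frac{\beta^2}{2\delta},\qquad b=\frac\eta\delta,\qquad c=\frac{2n^2\varepsilon^2}{\delta}\tag{14}$$

stay bounded. Write $h=(z,y)=(\cos\lambda,\sin\lambda)$, $h_0=(1,0)$, $\hat x=(\cos x,\sin x)$, and $(Z,Y)=\int_0^1\bar h\,d\theta$.

Expanding $p_0$ gives $\langle\cos2x\rangle_0=\beta^2/8+O(\beta^3)$, and the harmonics $n\pm1$ and $2n$ have averages $O(\beta^2)$. Hence

$$\langle f_\lambda\rangle_0=\langle(V_\lambda'-V_f')(V_\lambda'-V_0')\rangle_0=\tfrac\delta2\left[A(\lambda)-by+O(\sqrt\delta)\right],$$

$$A(\lambda)=\tfrac a2\sin^2\lambda+c\,(1-\cos n\lambda).$$

The fast approximation [4] minimizes $\langle f_\lambda\rangle_0$ alone. In our regime this term is so flat that the next one competes with it.

To find the next term, set $p=p_0+t_fp_1$, $\phi=V_f+\delta\phi_1$ and $F=\overline{V_\lambda'}$. Then

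$$\partial_\theta p_1=\delta p_1''+t_f(Fp_1)'+[(F-V_0')p_0]',\qquad -\partial_\theta\phi_1=\delta\phi_1''-t_fF\phi_1'+\beta\overline{f_\lambda},$$

with $p_1=0$ at $\theta=0$ and $\phi_1=0$ at $\theta=1$. Up to $O(\sqrt\delta)$, the two sources are $(\bar h-h_0)\cdot\hat x/2\pi$ and $-(\bar h+h_0)\cdot\hat x$.

In each Sobolev norm the diffusion term is dissipative. Gronwall's inequality therefore shows that $p_1$ and $\phi_1$ are bounded, and Lipschitz in the protocol with respect to $d$, uniformly in $\delta$. Integrating the equations now gives

$$p_1=\frac{\hat x}{2\pi}\cdot\int_0^\theta(\bar h-h_0)\,d\theta'+O(\sqrt\delta),\qquad\phi_1=-\hat x\cdot\int_\theta^1(\bar h+h_0)\,d\theta'+O(\sqrt\delta).$$

In every $C^k$ norm, the remainders have $\theta$-derivatives and Lipschitz constants of order $\sqrt\delta$.

Up to terms independent of $\lambda$, we have $H=\langle f_\lambda\rangle_0+\delta\int\beta f_\lambda p_1\,dx-\delta\langle V_\lambda'\phi_1'\rangle_t$. It follows that

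$$\frac{2H}\delta=A(\lambda)-uz-wy+\rho(\theta,\lambda),\qquad u=Z+1-2\theta,\quad w=b+Y.\tag{15}$$

The remainder $\rho$ and $\partial_\theta\rho$ are $O(\sqrt\delta)$ with all their $\lambda$-derivatives. For two protocols at distance $d$, the remainders and their $\lambda$-derivatives differ by $O(\sqrt\delta\,d)$. In the same way, (2) becomes

$$W-W_{\rm jump}=\tfrac12t_f\delta\,[E+O(\sqrt\delta)],\qquad E=\int_0^1\overline{A-by-(1-2\theta)z}\;d\theta+\tfrac12(1-Z^2-Y^2).\tag{16}$$

*Reduction to one variable.* Define

$$G(u,w)=\min_\lambda[A(\lambda)-uz-wy],\qquad M(Z,Y)=\tfrac12(1+Z^2+Y^2)+\int_0^1G(Z+1-2\theta,b+Y)\,d\theta.$$

Every protocol satisfies $E\ge M(Z,Y)$. Conversely, for any point $(Z,Y)$, the protocol that realizes the minimum in $G$ has $E\le M(Z,Y)$. The deficit is half the squared distance between this point and the protocol's own mean. Hence $\min E=\min M$, and all minimizers of $M$ lie in the unit disk. By (16), the means $(Z,Y)$ of optimal protocols approach these minimizers as $\delta\to0$.

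The function $G$ is even and 1-Lipschitz in each argument. Therefore

$$\partial_ZM=Z+\tfrac12[G(1+Z,w)-G(1-Z,w)]\ge0\qquad\text{for }Z\ge0 .$$

If $w\ne0$, no minimizing angle equals $0$ or $\pi$, so the local Lipschitz constant in $u$ is less than one. Then $Z=0$ is the only minimum in $Z$, and it is non-degenerate. What remains is

$$\partial_YM(0,Y)=w-b-\mathcal Y(w),\qquad \mathcal Y(w)=\int_0^1y(u,w)\,du,\tag{17}$$

where $y(u,w)$ is the sine of the angle that minimizes in $G$.

*Return to finite $\delta$.* Call a minimizer of $M$ *regular with $J$ switches* if it has the following properties.

* It satisfies $w\ne0$ and $\mathcal Y'(w)<1$.
* For all $|u|\le1$ the minimizing angles in $G(u,w)$ are non-degenerate.
* The minimizing angle is unique, except at $J$ values of $u$ in $(-1,1)$. At each of these there are exactly two, with different $z$.

The Hessian $M''$ is then diagonal and invertible. We claim that, for small $\delta$ and all nearby $(a,b,c)$, at most one extremal has its mean near such a point. We also claim that this extremal is an ordinary protocol, continuous apart from exactly $J$ interior jumps.

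Non-degenerate minima persist in (15) as continuous branches. Near a switch, the difference between the two competing values has $\theta$-derivative $2(z_1-z_2)+O(\sqrt\delta)\ne0$. It thus vanishes exactly once, which proves the second claim.

Now take two such extremals at distance $d$, and let $\Delta$ be the difference of their means. Interpolate linearly between their Hamiltonians (15), and apply the implicit function theorem to the branches and the switching times. This gives

$$d\le C(|\Delta|+\sqrt\delta\,d),\qquad\Delta=(\mathbb 1-M'')\Delta+o(|\Delta|)+O(\sqrt\delta\,d).$$

The second relation holds because, for $\rho=0$, the mean of the minimizing $h$ equals $(Z,Y)-\nabla M$. Its $o$-term refers to $\delta\to0$ and shrinking neighborhoods. Thus $|\Delta|\le C\sqrt\delta\,d$, and then $d=0$, which proves the first claim.

### A. Case study III: the hot dipole

For $c=0$, the function minimized in $G$ is the Stoner–Wohlfarth energy of a uniaxial magnet [12]. For $u,w>0$ its minimizer lies in the first quadrant. There the energy is strictly convex in $y$, and its non-degenerate minimum is given by

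$$w=ay+\frac{uy}{\sqrt{1-y^2}}.\tag{18}$$

So $y$ is strictly concave in $w>0$, with initial slope $1/(a+u)$. It follows that $\mathcal Y$ is odd, strictly concave for $w>0$, and has $\mathcal Y'(0)=\ln(1+\sigma)$. We use the scaled duration and angle

$$\sigma=\frac1a=2D^3t_f,\qquad\omega=\frac ba=2D^2(\pi-\Delta\lambda).$$

For $b>0$, evenness of $G$ forces $w\ge0$ at the minimum of $M$. The minimizer is then the unique positive zero of (17). For $b=0$ and $\sigma>\mathrm e-1$ there are two minimizers $\pm w\neq0$. In both cases concavity gives $\mathcal Y'(w)<\mathcal Y(w)/w\le1$.

*Two or three jumps.* Take $w>0$. A switch is possible only at $u=0$. If $w>a$, the only minimizer there is $\lambda=\pi/2$, so $J=0$. If $w<a$, there are two minimizers, with $\sin\lambda=w/a$, so $J=1$. Both cases are regular. The two end jumps are present because $y(\pm1,w)>0$.

By (17), $w<a$ is equivalent to $\omega<\omega_c:=1-\mathcal Y(a)/a$. Setting $w=a$ and $y=\sin\gamma$ in (18) gives $u/a=\cot\gamma-\cos\gamma$. Integration then yields the boundary in parametric form:

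$$\sigma=\cot\gamma-\cos\gamma,\qquad\omega_c=1-\ln\cot\frac\gamma2+\frac{\pi-2\gamma+\sin2\gamma}4,\qquad0<\gamma<\frac\pi2 .\tag{19}$$

Since $d\omega_c/d\sigma=-\sin\gamma$, the curve falls from $\omega_c=1$ at $\sigma=0$ and crosses zero once, at $\sigma_*\approx1.9$. The bound $\mathcal Y(a)/a<\ln(1+\sigma)$ shows that $\sigma_*>\mathrm e-1$.

*One jump.* Let $b=0$ and $\sigma<\mathrm e-1$. All minimizers of $M$ now have $Y=0$, so optimal protocols have $Y\to0$. The minimizers of (15) then approach points of $\{0,\pi\}$ at which the curvature is $a+|u|+o(1)$.

As in case study I, let $d$ be the distance to the axial projection of the protocol. The slope of (15) at $0$ and $\pi$ has modulus at most $|Y|+C\sqrt\delta\,d\le(1+o(1))d$. Dividing by the curvature and averaging over time gives

$$d\le(1+o(1))\,d\int_0^1\frac{d\theta}{a+|Z+1-2\theta|}\le[\ln(1+\sigma)+o(1)]\,d .$$

Hence $d=0$ and the optimum is axial. The kernel in (7) equals $2D(1+o(1))>0$ in this regime, so the optimum is a single jump.

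*No interior jumps outside the scaling regime.* We finally let $D\to\infty$ with arbitrary $t_f$ and $\Delta\lambda$. Use the time $\vartheta=Dt$, continue the protocol by its initial and final values, and define the past and future averages

$$h^\mp(\vartheta)=\int_0^\infty \mathrm e^{-\vartheta'}\,\bar h(\vartheta\mp\vartheta')\,d\vartheta' .$$

The Duhamel series in $\beta$ for $p$ and $\phi'$ converge uniformly in time, because the norm of $\mathrm e^{\vartheta\partial_x^2}\partial_x$ is integrable over $\vartheta>0$ in every Sobolev space. Their leading terms give $\psi'\simeq-h^-\cdot\hat x'$ and $\phi'\simeq-h^+\cdot\hat x'$. The corrections of order $\beta$ contain only second harmonics. All terms of order $\beta$ in the integrand of (4) are therefore odd under $x\to x+\pi$, and

$$H=\tfrac12(h-h^+)\cdot(h-h^-)+O(\beta^2).$$

For a suitable $C$, the minimizer is unique whenever $|h^++h^-|>C\beta^2$. If this holds at all times, the optimum is an ordinary protocol and is continuous in the interior.

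Suppose instead that, along a sequence of optima with $D\to\infty$, we have $|h^++h^-|\le C\beta^2$ at some time $\vartheta_0$. Then (6) forces $|h^\pm(\vartheta_0)|\to1$. Since $h^+$ is an average of unit vectors, $h$ approaches $-h^-(\vartheta_0)$ in mean square on bounded intervals after $\vartheta_0$.

The identity $\frac{d}{dt}\langle\psi\rangle_t=\langle\overline{L_\lambda}\psi\rangle_t$ turns (2) into the second law, $W\ge\int\overline{\langle(V_\lambda'-\psi')^2\rangle_t}\,dt$. On bounded intervals after $\vartheta_0$, the integrand tends to $2\mathrm e^{-2(\vartheta-\vartheta_0)}$. Thus $W\ge\beta(1-o(1))$.

We compare this with two trial protocols. An immediate jump costs $\frac\beta2(1+\cos\eta+o(1))$, so $\eta\to0$. Three equal steps at $\vartheta=0,\delta_0/2,\delta_0$ then cost $\beta[1-\frac14(1-\mathrm e^{-\delta_0/2})^2+o(1)]$ for any fixed $\delta_0>0$, so $\delta\to0$ as well.

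The second component of $h^++h^-$ is now $\eta+\delta Y+o(\eta+\delta)$, and it must be $O(\beta^2)$. If $\sigma+\omega=2(\delta+\eta)/\beta^2$ tended to infinity, then $b$ would stay bounded, $a\to0$ and $w\to0$. This is impossible, because for $a=0$ every minimizer of $M$ has $w\ne0$.

**Result 3.** *For the dipole, fix $\sigma=2D^3t_f>0$ and $\omega=2D^2(\pi-\Delta\lambda)\ge0$, with $\omega\neq\omega_c(\sigma)$. For all sufficiently large $D$ the following holds.*

* *If $\omega=0$ and $\sigma<\mathrm e-1$, the optimal protocols are exactly the single jumps.*
* *If $\omega>0$, the optimal protocol is unique. If $\omega=0$ and $\sigma>\mathrm e-1$, there are exactly two, which are mirror images. In both cases they have exactly three jumps for $\omega<\omega_c(\sigma)$ and exactly two for $\omega>\omega_c(\sigma)$. The interior jump occurs at $t/t_f\to\frac12$.*

*In particular,*

$$t_c(D)\sim\frac{\mathrm e-1}{2D^3}\qquad(D\to\infty).\tag{20}$$

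*Moreover, there is a constant $C$ such that every optimal protocol is continuous on $(0,t_f)$ whenever $D>C$ and $\sigma+\omega>C$.*

Equations (13) and (20) show that $t_c(D)$ is not monotonic. For a duration slightly above $2$, the sudden reversal is suboptimal at very low temperature, optimal at some higher temperature, and suboptimal again at high temperature.

### B. Case study IV: any number of jumps

Given $N\ge3$, put $J=N-2$. Choose a large even $n$ such that $n/2$ has the parity of $J$. In the reduced problem take $a=0$ and $b=n/(J\pi)$. Only the values $|w-b|\le1$ matter, since minimizers of $M$ have $|Y|\le1$.

In the limit $c\to\infty$, the angle is confined to the directions $2\pi k/n$, and $G$ selects the one closest to the vector $(u,w)$. Neighboring directions exchange at

$$u=w\tan\frac{j\pi}n,\qquad j\equiv J+1\pmod2,\quad |j|<\frac n2 .$$

For fixed $j$ these values tend to $j/J$ as $n\to\infty$, uniformly in $|w-b|\le1$. For large $n$, exactly the $J$ values $j=-(J-1),\dots,J-1$ therefore fall in $[-1,1]$, and none falls on its ends.

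The switching points are linear in $w$, so $\mathcal Y(w)$ is affine, with constant term $\cos(J\pi/n)>0$. Since $\mathcal Y\le1$, its slope is less than $1/w<1$.

Now fix $n$ and take $c$ large but finite. The global minimizers in $G$ are non-degenerate local minima within $O(1/c)$ of the directions $2\pi k/n$. Their values, and the derivatives of these values in $(u,w)$, differ from the limiting ones by $O(1/c)$. The $J$ transversal switches persist, and so does the inequality $\mathcal Y'<1$ on $|w-b|\le1$. Hence $M$ has exactly one minimizer, and it is regular with $J$ switches.

For all nearby $(a,b,c)$ with $a>0$, and all small $\delta$, the optimal protocol is therefore unique and has $J$ interior jumps. It stays near $\pi/2$, so it also jumps at both ends. Finally, (14) is an invertible change of variables between positive $(\delta,a,b,c)$ and positive $(D,t_f,\eta,\varepsilon)$.

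**Result 4.** *For every $N\ge3$ there are an even $n$ and a non-empty open set of parameters $(D,t_f,\Delta\lambda,\varepsilon)$ for which the rotor (1) has a unique optimal protocol. This protocol has exactly $N$ jumps and is continuous between them.*

## IV. Conclusion

We have shown that there is no bound on the number of jumps of a minimum-work protocol. One overdamped coordinate and a rigidly rotated potential with two harmonics suffice. The interior jumps belong to a unique optimum and persist under small changes of all four parameters. They occur when two distant minima of the Hamiltonian (4) exchange, which is impossible for an unconstrained control that enters the potential affinely.

For the dipole, the phase diagram proposed in Ref. [8] has to be revised. At low temperature, its region of non-unique optima shrinks to the line $\Delta\lambda=\pi$, and three jumps are never optimal. They become optimal at high temperature, below the curve (19).

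Result 1 holds at every temperature. Results 2 and 3 hold beyond temperature thresholds that we have not evaluated, and the classification at intermediate temperature remains open. In particular, we do not know how far the three-jump region extends toward $D$ of order one.

## References

[1] T. Schmiedl and U. Seifert, Phys. Rev. Lett. **98**, 108301 (2007).

[2] E. Aurell, C. Mejía-Monasterio, and P. Muratore-Ginanneschi, Phys. Rev. Lett. **106**, 250601 (2011).

[3] D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).

[4] S. Blaber, M. D. Louwerse, and D. A. Sivak, Phys. Rev. E **104**, L022101 (2021).

[5] A. Zhong and M. R. DeWeese, Phys. Rev. E **106**, 044135 (2022).

[6] S. J. Large and D. A. Sivak, arXiv:1812.08216.

[7] W. C. Wareham and D. A. Sivak, arXiv:2609.03217.

[8] H. Then and A. Engel, Phys. Rev. E **77**, 041105 (2008); arXiv:0710.3297.

[9] A. P. Solon and J. M. Horowitz, Phys. Rev. Lett. **120**, 180605 (2018).

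[10] J. Meibohm, S. Monter, S. A. M. Loos, and C. Bechinger, arXiv:2604.25798; see also arXiv:2609.03862.

[11] J. Warga, *Optimal Control of Differential and Functional Equations* (Academic Press, New York, 1972).

[12] E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).
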